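\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\title{Rigidity of the quantum symmetry groups\\ of noncommutative spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Dl}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\del}{\partial}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\ox}{\otimes}
\newcommand{\x}{\times}
\newcommand{\act}{\triangleright}
\newcommand{\avg}[1]{\langle#1\rangle}
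\newcommand{\sw}[1]{_{(#1)}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{exmp}{Example}

\begin{document}

\maketitle

\begin{abstract}
We show that a compact quantum group acting smoothly, faithfully and
ergodically on the Connes--Landi deformation of a compact connected
manifold with a torus-fixed point is a cocycle deformation of a compact
Lie group, and that the action is given by V\'arilly's construction. For
the noncommutative $4$-sphere, only $SO_\theta(5)$ and $O_\theta(5)$
occur. We also classify all embedded homogeneous spaces of the deformed
groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A homogeneous manifold often leaves little choice as to the compact group
that moves it. Even-dimensional spheres are the standard example: a
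compact connected Lie group acting effectively and transitively on
$\Sf^{2l}$ is $SO(2l+1)$, or else $G_2$ when $l = 3$
\cite{MS,Borel,HCWang}.

Connes and Landi \cite{CL} deformed these spheres, and other manifolds
with a torus action, into noncommutative spaces. V\'arilly \cite{Varilly}
proved that homogeneity survives the deformation. If a torus $H$ lies in
a closed subgroup $K$ of a compact Lie group $G$, then the deformation of
$C(G/K)$ along $H$ is an embedded homogeneous space for Rieffel's
deformation of $C(G)$. This existence theorem raises two questions. One
may fix the deformed group and ask for all its embedded homogeneous
spaces. Or one may fix the deformed manifold and ask for all compact
quantum groups under which it is homogeneous. The second question is the
harder one, because nothing ties the unknown quantum group to the torus.
It is not assumed to preserve a metric, a trace, or the linear span of
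any given coordinates.

We answer the first question completely. The hypothesis $H \subseteq K$
is replaced by a necessary and sufficient condition, and the embedded
homogeneous spaces are classified for every value of the deformation
parameters. For generic values they correspond bijectively to the closed
coisotropic subgroups of~$G$.

Our main result, Theorem~\ref{th:rigid}, answers the second question for
smooth actions and is a converse to V\'arilly's theorem. If the torus has
a fixed point, as it does in his examples, then every faithful smooth
homogeneous action of a compact quantum group arises from his
construction, with $H$ allowed to be disconnected. Without a fixed point
this is false. For the even noncommutative spheres, we deduce that the
classical list of transitive groups is deformed without gaining any new
member.

Section~\ref{sec:review} recalls the deformations and earlier work on
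their symmetries. Section~\ref{sec:embedded} classifies the embedded
homogeneous spaces. Sections \ref{sec:smooth} and~\ref{sec:jets}, which
do not depend on it, show that a smooth homogeneous space is a quotient
of a quantum group of Kac type. In Section~\ref{sec:rigid} we find $H$
inside that quantum group and undo the deformation. The last section
treats the spheres.

\section{Deformed manifolds and deformed groups}
\label{sec:review}

Let $H$ be a compact abelian Lie group, possibly disconnected. Let $\sg$
be a $\T$-valued $2$-cocycle on its dual group $\Hh$, normalized so that
$\sg(\mu,0) = \sg(\mu,-\mu) = 1$. The cohomology class of $\sg$ is
determined by the bicharacter
$$
\ka(\mu,\nu) := \sg(\mu,\nu)\,\overline{\sg(\nu,\mu)}.
$$
The twisted group algebra $C^*(\Hh,\sg)$ is generated by unitaries with
$U_\mu U_\nu = \sg(\mu,\nu)U_{\mu+\nu}$, and it is simple when $\ka$ is
nondegenerate \cite{Slawny}. The case treated in \cite{CL,Varilly} is
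\begin{equation}
H = \T^l, \qquad \sg(\mu,\nu) = e^{-2\pi i\mu\cdot Q\nu},
\qquad Q = \tfrac12\theta \text{ real and skewsymmetric}.
\label{eq:toral}
\end{equation}

Let $H$ act on a compact space $M$. A function $f$ has weight $\mu$ if
$f(ty) = \mu(t)f(y)$. We write $f_\mu$ for the weight components of $f$,
and $\avg{f}$ for its average over~$H$. The deformed product is
$f_\mu \x g_\nu := \sg(\mu,\nu)\,f_\mu g_\nu$, and the involution is
unchanged. Each $y \in M$ gives a $*$-homomorphism
$$
\psi_y(f) := \sum_\mu f_\mu(y)\,U_\mu,
$$
and the completion in the norm $\sup_y\|\psi_y(f)\|$ is the deformed
algebra $A = C(M)_\sg$ \cite{RieffelDef,CDV}. It is a continuous field
over $M/H$, with fibres $A_y := \psi_y(A) = C^*(H_y^\perp,\sg)$, where
$H_y$ is the stabilizer of~$y$. For a smooth action on a manifold,
$C^\infty(M)$ with the deformed product is a dense Fr\'echet subalgebra.

For a compact quantum group $\GG$ \cite{Woronowicz}, we denote by
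$\OO(\GG)$ its Hopf $*$-algebra of matrix coefficients, by $h$ its Haar
state, and by $C(\GG)$ its reduced $C^*$-algebra. If $H$ is a closed
subgroup of the group of $*$-characters of $\OO(\GG)$, this algebra is
graded by left and right weights. For $a$, $b$ of weights $(\mu,\mu')$
and $(\nu,\nu')$, put
\begin{equation}
a \x b := \sg(\mu,\nu)\,\overline{\sg(\mu',\nu')}\;ab.
\label{eq:twist}
\end{equation}
With the same coproduct, antipode, involution and Haar state, this
defines a compact quantum group $\GG_\sg$ \cite{RieffelCQG,SWang}.
Twisting by $\bar\sg$ recovers~$\GG$. For a Lie group $G$ and the
cocycle \eqref{eq:toral}, $C(G_\sg)$ is the algebra $C(G)_J$ of
\cite{Varilly}.

A \textit{homogeneous space} for $\GG$ is a unital $C^*$-algebra $A$ with
an injective continuous coaction $\delta\colon A \to C(\GG) \ox A$ whose
only invariants are the scalars. The finite-dimensional subcomodules span
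a dense $*$-subalgebra~$\B$. The action is \textit{faithful} if the
coefficients of $\B$ generate $\OO(\GG)$. An \textit{embedded}
homogeneous space is a unital $C^*$-subalgebra $A \subseteq C(\GG)$ with
$\Dl(A) \subseteq C(\GG) \ox A$; it is determined by
$\B = A \cap \OO(\GG)$. Any character $\chi$ of a homogeneous space gives
an equivariant map $(\id \ox \chi)\delta$ into $C(\GG)$. This map is an
embedding, since it preserves the faithful invariant state.

Connes and Dubois-Violette \cite{CDV} also realized the deformed spheres
as homogeneous spaces of deformed orthogonal groups; see also
\cite{Wilson}. Kasprzak \cite{Kasprzak} extended V\'arilly's theorem to
locally compact groups, still for $H \subseteq K$. When
$H \not\subseteq K$, he showed that the deformed algebra is equivariantly
simple. De Rijdt and Vander Vennet \cite{DRVV} matched the actions of
$G_\sg$ with those of $G$, which does not by itself tell which of them
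are embedded.

The quantum groups acting on deformed manifolds have been studied mainly
under a metric hypothesis. Bhowmick and Goswami \cite{BG} proved that the
quantum isometry group of $\Sf_\theta^n$ is the deformed orthogonal
group, and Goswami and Joardar \cite{GJ} treated general cocycle twists.
In the undeformed case, Goswami \cite{Goswami} removed the metric
hypothesis: a compact quantum group acting smoothly and faithfully on a
compact connected manifold is classical. That theorem cannot be applied
to $C(M)_\sg$ by untwisting, since one does not know that $H$ lies in the
quantum group. We adapt Goswami's notion of a smooth action, but do not
use his theorem.

\section{Embedded homogeneous spaces}
\label{sec:embedded}

Let $H$ be a closed abelian subgroup of a compact Lie group~$G$. For any
closed subgroup $K$, the formula $\delta f(x,y) := f(xy)$ makes
$C(G/K)_\sg$ a homogeneous space for $G_\sg$: the phase coming from right
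weights in \eqref{eq:twist} cancels the phase in the second tensor
factor. It can be embedded if it has a character, and the converse holds
because $C(G_\sg)$ has a character, namely the counit. Every character
factors through a fibre $C^*(H_y^\perp,\sg)$, and such a fibre has a
character precisely when $\ka$ is trivial on~$H_y^\perp$.

Now consider an arbitrary embedded homogeneous space. Its algebra $\B$ is
a subspace of $\OO(G)$ invariant under left translations, so it is graded
by left weights. It is therefore closed under \eqref{eq:twist} if and
only if it is closed under the half-twisted product
$$
a \star b := \overline{\sg(\mu',\nu')}\;ab,
$$
which commutes with left translations. Let $H$ act on
$D := C^*(\Hh,\bar\sg)$ by $\alpha_t U_\mu := \overline{\mu(t)}\,U_\mu$.
Decomposition by right weights identifies $(\OO(G),\star)$ with the
$G$-finite part of
$$
\Ind_H^G D := \{\,F \in C(G,D) : F(xt) = \alpha_t^{-1}F(x)
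\text{ for } t \in H\,\}.
$$
We must thus find the $G$-invariant unital $C^*$-subalgebras $B$ of
$\Ind_H^G D$. We write them as induced algebras, in the spirit of
\cite{Wassermann}.

The values of $B$ at $1$, or at any other point, form an $H$-invariant
subalgebra of~$D$. This is $D_\La := C^*(\La,\bar\sg)$ for a subgroup
$\La \subseteq \Hh$. Put $R := \{\mu \in \La : \ka(\mu,\La) = 1\}$ and
$H_\La := R^\perp$. The subalgebra $D_R$ is central in $D_\La$, and $H$
permutes its characters transitively, with stabilizer~$H_\La$. Fix one
such character for each $\La$, and let $N_\La$ be the fibre of $D_\La$
over it. This fibre is a nondegenerately twisted group algebra of
$\La/R$, so it is simple. We have $D_\La \simeq \Ind_{H_\La}^H N_\La$,
whence $B \subseteq \Ind_{H_\La}^G N_\La$, and every evaluation
$e_x\colon B \to N_\La$ is surjective.

Let $K := \{x : \ker e_x = \ker e_1\}$. This is a closed subgroup, with
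$K \cap H = H_\La$. The equation $e_k = \beta_k^{-1}e_1$ defines a
continuous action $\beta$ of $K$ on $N_\La$ extending that of $H_\La$,
and $B \subseteq \Ind_K^G N_\La$. If $xK \neq x'K$, the kernels of $e_x$
and $e_{x'}$ are distinct maximal ideals, so $e_x \oplus e_{x'}$ maps $B$
onto $N_\La \oplus N_\La$. Glimm's theorem \cite{Glimm} states that a
unital $C^*$-subalgebra separating the weak$^*$ closure of the pure
states is the whole algebra. Each state in that closure is multiplicative
on the central subalgebra $C(G/K)$, so it factors through an evaluation.
Hence
\begin{equation}
B = \Ind_K^G(N_\La,\beta).
\label{eq:induced}
\end{equation}
Conversely, let $\La$, $K$ and $\beta$ be given, with $K \cap H = H_\La$
and $\beta$ extending the action of~$H_\La$. Then \eqref{eq:induced} is
an invariant subalgebra of $\Ind_H^G D$. Sections over the closed subset
$H/H_\La$ of $G/K$ extend to $G/K$, so its values in $D$ fill~$D_\La$.
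The procedure above therefore returns the given data.

\begin{thm}
\label{th:embedded}
\textup{(a)} For a closed subgroup $K \subseteq G$, the homogeneous space
$C(G/K)_\sg$ can be embedded in $C(G_\sg)$ if and only if $\ka$ is
trivial on $(H \cap xKx^{-1})^\perp$ for some $x \in G$.

\textup{(b)} Formula \eqref{eq:induced} puts the embedded homogeneous
spaces of $G_\sg$ in bijection with the triples $(\La,K,\beta)$, where
$\La$ is a subgroup of $\Hh$, $K$ is a closed subgroup of $G$ with
$K \cap H = H_\La$, and $\beta$ is a continuous action of $K$ on $N_\La$
extending that of~$H_\La$.
\qed
\end{thm}

The possible actions $\beta$ are very restricted. The image of $H_\La$ in
the Lie group $\beta(K)$ is the group $T$ dual to $\La/R$. The $K$-finite
vectors of $N_\La$ are dense and $T$-finite, so they form exactly the
linear span of the unitaries $U_\nu$, $\nu \in \La/R$. A derivation of
this algebra of $T$-weight $\mu$ has the form
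$U_\nu \mapsto c(\nu)U_\mu U_\nu$, with
$$
c(\nu + \nu') = c(\nu) + \ka(\mu,\nu)\,c(\nu').
$$
If $\mu = 0$, it lies in the complexified Lie algebra of~$T$. If
$\mu \neq 0$, symmetry in $\nu,\nu'$ makes $c$ a multiple of
$1 - \ka(\mu,\cdot)$, so the derivation is a multiple of $\ad U_\mu$.
Thus, for an invariant scalar product on the Lie algebra of $\beta(K)$,
the Lie algebra of $T$ is the orthogonal complement of the inner
derivations. It follows that $\beta(K)$ normalizes the identity component
of $T$, and permutes its finite-dimensional weight spaces in~$N_\La$. In
particular, when $\La/R$ is torsion-free,
\begin{equation}
\beta_k(U_\nu) = c_k(\nu)\,U_{g_k\nu}, \qquad
c_k(\nu) \in \T, \quad g_k \in \operatorname{Aut}(\La/R).
\label{eq:monomial}
\end{equation}

\vspace{6pt}

Suppose now that $\sg$ is given by \eqref{eq:toral}. Up to a constant,
the Poisson bracket underlying \eqref{eq:twist} is
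$\{a,b\} = (\mu\cdot Q\nu - \mu'\cdot Q\nu')\,ab$. A closed subgroup $L$
is \textit{coisotropic} if $\OO(G/L)$ is closed under this bracket. Such
subgroups are the expected classical limits of embedded homogeneous
spaces \cite{CG}. As before, it is equivalent to ask that $\OO(G/L)$ be
closed under the left-invariant bracket $(\mu'\cdot Q\nu')\,ab$.

Let $L$ be coisotropic, and give $G/L$ this invariant bracket. Put
$\La := (H \cap L)^\perp$ and
$R' := \{\mu \in \La : \mu\cdot Q\La = 0\}$. The orbit $T$ of the base
point under $R'^\perp$ is a torus, with dual group $\La/R'$. Restriction
to $T$ is a Poisson map, for the bracket given by $Q$ on $\La/R'$. This
form is nondegenerate on $\La/R'$, so every symplectic leaf of $T$ is
dense in~$T$. Therefore any two translates of $T$ are equal or disjoint,
and $T = K/L$, where $K$ is the stabilizer of~$T$.

The group $K$ acts on the Laurent polynomial algebra $\OO(T)$ by Poisson
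automorphisms. Since the units of that algebra are monomials, these
automorphisms have the form \eqref{eq:monomial}, with $c_k$ a character
and $g_k$ preserving~$Q$. So they also preserve the $\bar\sg$-twisted
product of $\OO(T)$. The $G$-finite part of the induced algebra is
$\OO(G/L)$ with the product~$\star$. Thus $\OO(G/L)$ is a subalgebra of
$\OO(G_\sg)$.

Call $Q$ \textit{nonresonant} if no integer combination of its entries is
a nonzero rational number. This excludes countably many hyperplanes. For
such $Q$ and any triple $(\La,K,\beta)$ we have $R = R'$, so $\La/R$ is
torsion-free. Choosing the character $U_\mu \mapsto 1$ of $D_R$, we get
$N_\La = C^*(\La/R,\bar\sg)$. In \eqref{eq:monomial}, $g_k$ preserves
$\ka$, so by nonresonance it preserves $Q$, and then $c_k$ is a
character. Hence $\beta$ also preserves the untwisted product and the
bracket. The corresponding subspace $\B$ is then an invariant Poisson
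$*$-subalgebra of the commutative algebra $\OO(G)$. It equals $\OO(G/L)$
for a unique closed subgroup $L$, which is coisotropic.

\begin{thm}
\label{th:coiso}
For every $Q$ and every closed coisotropic subgroup $L \subseteq G$, the
closure of $\OO(G/L)$ in $C(G_\sg)$ is an embedded homogeneous space. If
$Q$ is nonresonant, every embedded homogeneous space is obtained in this
way from a unique~$L$.
\qed
\end{thm}

\begin{exmp}
Any closed subgroup containing $H$ is coisotropic, which gives
V\'arilly's theorem. If $G$ is connected and $H$ is a maximal torus,
Theorem~\ref{th:embedded}(a) shows that $C(G/K)_\sg$ can be embedded for
all $Q$ if and only if $\rank K \geq \rank G - 1$. This covers the odd
spheres $SO(2l+2)/SO(2l+1)$ with their full set of deformation
parameters.
\end{exmp}

\begin{exmp}
Resonance does produce further spaces. Take $G = SU(3)$ with its diagonal
torus, $\theta_{12} = \frac12$, and $\La = \Hh$. Then
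$N_\La = M_2(\CC)$, and $H_\La$ is the diagonal subgroup of $K = SO(3)$.
The adjoint action of $SO(3)$ on $M_2(\CC)$ gives an embedded homogeneous
space which has rank four over $\OO(G/K)$. It is not of the form
$\OO(G/L)$, since $SO(3)$ has no subgroup of index four.
\end{exmp}

\section{Smooth homogeneous spaces}
\label{sec:smooth}

From now on, $M$ is a compact connected $n$-manifold without boundary, on
which $H$ acts smoothly with a fixed point~$o$. We write $A = C(M)_\sg$,
denote its smooth subalgebra by $\A$, and omit the sign $\x$ from
products. We may divide $H$ by the kernel of its action. We may then
replace it by the annihilator of the radical of $\ka$, because changing
$\sg$ by a coboundary merely multiplies weight components by phases.
Neither step changes $A$ or $\A$ up to isomorphism, so we assume that
\begin{equation}
\text{$H$ acts effectively and $\ka$ is nondegenerate.}
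\label{eq:reduced}
\end{equation}
The free orbits then form a connected dense open subset of $M/H$
\cite[Thm.~IV.3.1]{Bredon}. Their fibres are simple, so the centre of $A$
is $C(M/H)$.

Let $A$ be a homogeneous space for some compact quantum group $\GG$,
acting faithfully, and write $\OO := \OO(\GG)$. We assume that the action
is \textit{smooth}: $\B$ is a dense subspace of the Fr\'echet space $\A$,
and $\delta$ maps $\A$ continuously into
$C(\GG) \mathbin{\widehat\ox} \A = C^\infty(M,C(\GG))$. The actions of
$G_\sg$ on $C(G/K)_\sg$ have this property. We embed $A$ in $C(\GG)$ by
means of the character $\psi_o$. Thus $\delta = \Dl$ and
$\B = A \cap \OO$, and we may write $\eps(f) = f(o)$.

Identify a neighbourhood of $o$ equivariantly with a ball in the
Euclidean $H$-module $V := T_oM$. Fix a smooth invariant function $\rho$
which equals $|y|^2$ near $o$ and is positive elsewhere. We say that
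$a \in C(\GG)$ has \textit{order} $k$ if it commutes with $\rho$ and
$a(\rho + s)^{-k/2}$ stays bounded as $s \downarrow 0$. Orders add under
multiplication. If $P$ is a high power of one plus the Laplacian of $H$,
then
$$
\int_H |f(ty)|^2\,dt \leq \|\psi_y(f)\|^2
\leq C\max_{t\in H}|Pf(ty)|^2 \qquad (f \in \A).
$$
Hence the elements of order $k$ in $\A$ form the ideal $\mm^k$ of
functions which are $O(|y|^k)$ at~$o$.

Let $W := \mm/\mm^2 = V^* \ox \CC$. Choose a basis $z_1,\dots,z_n$ of
weight vectors, permuted by complex conjugation, and cut them off
invariantly to get functions on~$M$. Their weights $\mu_j$ generate
$\Hh$, because $H$ acts faithfully on~$V$. By Taylor's formula, any
$f \in \mm^k$ is $\sum_j z_jf_j + \rho f'$ with $f_j,f' \in \mm^{k-1}$.
This holds for the deformed product too, after changing the phases of the
weight components of the~$f_j$. Thus $\mm^k$ is indeed the $k$th power of
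$\mm$ in~$\A$. Put $\B_k := \B \cap \mm^k$. By density,
$\B/\B_k = \A/\mm^k$, and $\bigoplus_k \B_k/\B_{k+1}$ is the skew
polynomial algebra with relations
\begin{equation}
z_iz_j = \ka(\mu_i,\mu_j)\,z_jz_i.
\label{eq:skew}
\end{equation}

\vspace{6pt}

We shall twice need the following observation. Let $\ga$ be an
automorphism of $A$ which fixes the centre pointwise, and suppose that
$\B$ is spanned by eigenvectors of~$\ga$. Then $\ga$ acts on each fibre,
and
\begin{equation}
\begin{gathered}
\text{among the points $y$ with a given stabilizer,}\\
\text{the condition that $\ga$ be trivial on $A_y$ is open and closed.}
\end{gathered}
\label{eq:clopen}
\end{equation}
Closedness follows from the continuity of $y \mapsto \psi_y(\ga f - f)$.
For openness, choose generators $\nu_j$ of $H_y^\perp$, let $|\nu|$ be
the word length, and put $\|\sum a_\nu U_\nu\|' := \sum |\nu|\,|a_\nu|$.
If $r := \max_j\|\ga U_{\nu_j} - U_{\nu_j}\|$, then
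$\|\ga a - a\| \leq r\|a\|'$. Consequently $r = 0$ as soon as $\ga$ fixes
elements $a_j \in A_y$ with
\begin{equation}
\|a_j - U_{\nu_j}\|' < 1 \quad\text{for all } j.
\label{eq:near}
\end{equation}
Suppose that $\ga$ is trivial on $A_y$, and choose $b_j \in \B$ such that
$a_j = \psi_y(b_j)$ satisfy \eqref{eq:near}. The components of $b_j$ with
eigenvalue different from $1$ are killed by $\psi_y$, so we may take
$\ga b_j = b_j$. The inequalities persist at nearby points with the same
stabilizer, which proves \eqref{eq:clopen}.

\vspace{6pt}

Our first application is to show that $h$ is a trace. The restriction of
$h$ to $A$ has a modular automorphism $\Theta$ of $\B$, defined by
$h(bf) = h(f\,\Theta b)$ for $b \in \B$, $f \in A$ \cite{Boca}. It is a
positive operator on each finite-dimensional isotypic component. The maps
$\ga_t := \Theta^{it}$ are $h$-preserving $*$-automorphisms, so they
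extend to~$A$. Central elements are orthogonal to the eigenspaces of
$\Theta$ with eigenvalue other than $1$, so they are fixed by~$\ga_t$. In
particular, $\ga_t$ preserves each $\B_k$ and acts on the algebra
\eqref{eq:skew}.

Since $z_j^*z_j$ is central in $A$, the element $w = \ga_t z_j$ of $W$
satisfies $w^*w = z_j^*z_j$. In a skew polynomial algebra, the factors of
a monomial are monomials. Thus $w$ is a multiple of $z_j$ or $z_j^*$, and
by continuity in $t$ it is a multiple of~$z_j$. We can therefore lift
$z_j$ to some $b_j \in \B_1$ with $\Theta b_j = \la_j b_j$. Both
$b_j^*b_j$ and $b_jb_j^*$ equal $|z_j|^2$ modulo~$\mm^3$. Let $c \geq 0$
be a nonzero invariant function, supported where $0 < |y| < s$ inside a
fixed cone on which $|z_j|/|y|$ is bounded below. Then $h(c\,b_jb_j^*)$
and $h(c\,b_j^*b_j)$ are both $(1 + O(s))\,h(c|z_j|^2)$, and their ratio
is~$\la_j$. Hence $\la_j = 1$.

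Take $v \in V$ with every $z_j(v) \neq 0$. The orbit of $sv$ is free, and
$\psi_{sv}(b_j)/z_j(sv) \to U_{\mu_j}$ in the seminorm $\|\cdot\|'$ as
$s \downarrow 0$. By \eqref{eq:near}, $\ga_t$ is trivial on one free
fibre. By \eqref{eq:clopen} it is trivial on all of them, and so on~$A$.
Thus $h$ is a trace on~$A$.

Let $u$ be an irreducible unitary corepresentation occurring in $\B$, say
$\Dl x_k = \sum_l u_{kl} \ox x_l$, so that
$x_k = \sum_l u_{kl}\,\eps(x_l)$. By the orthogonality relations
\cite{Woronowicz}, the matrix $h(x_kx_l^*)$ is scalar, while
$h(x_l^*x_k)$ is proportional to the inverse of the positive matrix which
implements $S^2$ on~$u$. Hence $S^2 = \id$ on the coefficients of $\B$,
and by faithfulness on all of~$\OO$. (For commutative $A$, this last step
is due to Huang \cite{Huang}.)

So $\GG$ is of Kac type: $h$ is a trace, and $S$ extends to a
$*$-antiautomorphism of $C(\GG)$. The orthogonal projection of $\OO$ onto
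$\B$ extends to an equivariant conditional expectation
$E\colon C(\GG) \to A$, which preserves orders. Moreover, $\B$ is a union
of finite-dimensional selfadjoint subcomodules. Each has an orthonormal
basis of selfadjoint elements $x_k$, for which
\begin{equation}
\Dl x_k = \sum_l u_{kl} \ox x_l, \qquad u_{kl}^* = u_{kl},
\qquad u^tu = uu^t = 1.
\label{eq:orth}
\end{equation}

\section{Derivatives at the fixed point}
\label{sec:jets}

A \textit{jet of degree} $k$ is a linear functional $X$ on $\A$ which
vanishes on $\mm^{k+1}$. By smoothness, it gives a continuous map
$\del_X := (\id \ox X)\Dl$ from $\A$ to $C(\GG)$. If $X(1) = 0$, then
\begin{equation}
\del_X(fg) = (\del_Xf)\,g + f\,\del_Xg + \sum (\del_{X'}f)(\del_{X''}g),
\label{eq:Leibniz}
\end{equation}
where the jets $X'$, $X''$ have positive degrees with sum at most~$k$.
Also, by \eqref{eq:orth},
\begin{equation}
\sum_i x_i\,\del_Xx_i = \sum_l \eps(x_l)X(x_l) = \sum_i (\del_Xx_i)\,x_i.
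\label{eq:harmonic}
\end{equation}

We claim that every smooth real invariant function $c$ commutes with all
$\del_Xf$. This is clear in degree zero. Let $X(1) = 0$, and assume the
claim in lower degrees. By \eqref{eq:Leibniz}, $df := [c,\del_Xf]$ is a
derivation, and $cf = fc$ gives $[c,df] = [f,dc]$. By
\eqref{eq:harmonic}, $\sum_i [x_i,dx_i] = 0$. On $L^2(\GG)$ the operators
$\ad c$ and $\ad x_i$ are selfadjoint and commute, so
$$
\sum_i \bigl\|[c,dx_i]\bigr\|_2^2
= \sum_i \bigl([c,dx_i] \bigm| [x_i,dc]\bigr)
= \Bigl(\bigl[c,\textstyle\sum_i [x_i,dx_i]\bigr] \Bigm| dc\Bigr) = 0.
$$
Thus $(\ad c)^2$ kills $\del_Xx_i$, and hence so does $\ad c$. The claim
follows by density. Applying \eqref{eq:Leibniz} repeatedly to products of
elements of $\mm$, we conclude that
\begin{equation}
\text{$\del_Xf$ has order $j - k$ if $f \in \mm^j$ and $X$ has degree
$k \leq j$.}
\label{eq:order}
\end{equation}

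\vspace{6pt}

Let $X_1,\dots,X_n$ be an orthonormal basis of $V$, viewed as jets of
degree one, and put $\del_j := \del_{X_j}$. These are $*$-derivations. We
next use the connectedness of $M$ to prove that
\begin{equation}
\text{if $b \in \B$ and $\del_jb = 0$ for all $j$, then $b$ is a scalar.}
\label{eq:kernel}
\end{equation}
The method is to transport a derivative at another point back to $o$,
and then to make it approximately inner by means of a central element.
This last device is familiar in the reduced cohomology of groups
\cite{Shalom}.

Fix $y \in M$ and $Y \in T_yM$. Write $\psi := \psi_y$ and
$\dot\psi(f) := \sum_\mu (Yf_\mu)\,U_\mu$, and let $\tau$ be the
canonical trace of $C^*(\Hh,\sg)$. Form a Hilbert space from
$C^*(\Hh,\sg) \ox C(\GG)$ with the scalar product
$$
(p \ox a \mid p' \ox a') := \tau\bigl(p'\,\psi(E(a'a^*))\,p^*\bigr).
$$
In this space, $p\,\psi(f) \ox a = p \ox fa$ for $f \in A$. The algebra
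$C^*(\Hh,\sg)$ acts by left multiplication. A commuting representation
$\la$ of $C(\GG)$ is given by letting $\la(a)$ multiply on the right
by~$Sa$. With $\xi := 1 \ox 1$, define
$$
\pi(f) := (\la \ox \psi)(\Dl f), \qquad
\eta(f) := (\la \ox \dot\psi)(\Dl f)\,\xi \qquad (f \in \A).
$$
Then $\pi$ extends to a representation of~$A$. For $b \in \B$ we have, in
Sweedler's notation,
$\pi(b)\xi = 1 \ox b\sw2 S(b\sw1) = \eps(b)\,\xi$. Hence
$$
\eta(fg) = \pi(f)\,\eta(g) + \eps(g)\,\eta(f).
$$
In particular, $\pi(f)\eta(\rho) = \pi(\rho)\eta(f)$ for $f \in \mm$.
Since $\pi(\mm)$ kills $\ker\pi(\rho)$, that kernel is orthogonal to
$\eta(\mm^2)$. Put $\zeta_s := \pi(\rho + s)^{-1}\eta(\rho)$. By the
spectral theorem,
$$
\eta(f) = \lim_{s\downarrow0}\,\bigl(\pi(f) - \eps(f)\bigr)\zeta_s
\qquad\text{for } f \in \CC + \mm^2.
$$

If all $\del_jb$ vanish, then $\Dl b \in \OO \ox (\CC + \B_2)$, and
therefore
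$$
\dot\psi(b)\,\xi = \la(Sb\sw1)\,\eta(b\sw2)
= \lim_{s\downarrow0}\,\bigl(\psi(b) - \la(Sb)\bigr)\zeta_s.
$$
The adjoint of $\psi(b) - \la(Sb)$ takes $\xi$ to
$\psi(b^*) \ox 1 - 1 \ox b^* = 0$. It follows that
$Y\avg{b} = (\xi \mid \dot\psi(b)\xi) = 0$. As $y$ and $Y$ are arbitrary,
$\avg{b}$ is the constant~$\eps(b)$. The same applies to $b'^*b'$, where
$b' := b - \eps(b)$. So $\sum_\mu |b'_\mu|^2 = \avg{b'^*b'} = 0$, which
proves \eqref{eq:kernel}.

\vspace{6pt}

We can now show that elements of $\B$ are determined by their jets. Let
$\ell(f)$ be half the sum of the second derivatives of $f$ at $o$ in the
directions~$X_j$. This jet is $H$-invariant, so it takes the same value
on deformed and undeformed products. Thus
$$
\del_\ell(b^*b) = (\del_\ell b)^*\,b + b^*\,\del_\ell b
+ \sum_j (\del_jb)^*\,\del_jb.
$$
Since $h\,\del_\ell = 0$, the equivariant operator
$L := E\,\del_\ell$ on $\B$ satisfies
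$$
2\operatorname{Re} h(b^*Lb) = -\sum_j \|\del_jb\|_2^2.
$$
By \eqref{eq:kernel}, $L$ is invertible on each nontrivial isotypic
component, while $L1 = 0$. For any $b \in \B$, the scalar $h(b)1$ is
therefore obtained by applying a polynomial in $L$ to~$b$. By
\eqref{eq:order}, $L\B_k \subseteq \B_{k-2}$, so $L$ preserves the ideal
$\bigcap_k \B_k$. This ideal contains no nonzero scalar, so the faithful
state $h$ vanishes on it. Hence
\begin{equation}
\bigcap_k \B_k = 0.
\label{eq:analytic}
\end{equation}

Every linear functional on a finite-dimensional subspace of $\B$ is thus
the restriction of a jet. So the coefficients of $\B$ are spanned by the
elements $\del_Xb$. They generate $\OO$, and we conclude that
\textit{the centre of $A$ is central in $C(\GG)$}.

Let $I$ be the ideal of $\OO$ generated by~$\B_1$. It is a $*$-ideal and
a coideal. It is also stable under $S$, because
$Sx_k = \sum_l u_{lk}\,\eps(x_l) \equiv \sum_l u_{lk}x_l = \eps(x_k)$
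modulo~$I$. The quotient map $q\colon \OO \to \OO/I =: \OO(\KK)$ therefore
defines a closed quantum subgroup $\KK$, again of Kac type. All elements
of $I$ have order one, so $\eps E$ vanishes on~$I$. Since
$E = (\id \ox \eps E)\Dl$, we obtain
\begin{equation}
\B = \{\,a \in \OO : (\id \ox q)\Dl a = a \ox 1\,\}.
\label{eq:quotient}
\end{equation}
In other words, $A = C(\GG/\KK)$. Uniqueness of the $h$-preserving
expectation gives $\eps E = h_\KK\,q$, where $h_\KK$ is the Haar state
of~$\KK$. This state is faithful on $\OO(\KK)$, so $q$ kills every
element of order one.

By \eqref{eq:order}, the coaction $(q \ox \id)\Dl$ of $\KK$ preserves
each~$\B_k$. In particular, $\KK$ coacts on~$W$. By \eqref{eq:analytic},
each finite-dimensional subcomodule of $\B$ embeds in some $\B/\B_k$,
which is a direct sum of quotients of tensor powers of~$W$. Hence the
coefficients of $W$ generate $\OO(\KK)$.

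\section{Quantum symmetry groups as deformations}
\label{sec:rigid}

It remains to find $H$ inside~$\KK$. We shall read it off from the
adjoint action $a \act b := a\sw1\,b\,S(a\sw2)$ of $\OO$, which satisfies
$ab = (a\sw1 \act b)\,a\sw2$ and
\begin{equation}
\Dl(a \act b) = a\sw1 b\sw1 S(a\sw3) \ox (a\sw2 \act b\sw2).
\label{eq:YD}
\end{equation}
By \eqref{eq:quotient} and \eqref{eq:YD}, this action preserves~$\B$. It
preserves orders, so it also preserves each~$\B_k$. For $a,b \in \B_1$ we
have $a \act b \equiv ab \equiv 0$ modulo~$\B_2$. The action on $W$ thus
factors through a representation $\pi$ of $\OO(\KK)$. Together with the
coaction $w \mapsto w\sw{-1} \ox w\sw0$, it obeys the Yetter--Drinfeld
rule \eqref{eq:YD}, and that rule passes to $W \ox W$.

We first construct an invariant scalar product on~$W$. Let $c$ be an
invariant function with support inside the set of free orbits. Then
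$h(cf) = h(c\avg{f})$. Indeed, if $f$ has weight $\mu \neq 0$, choose
$\nu$ with $\ka(\nu,\mu) \neq 1$. After a partition of unity, there is a
function $f'$ of weight $\nu$ and of modulus one on the support of $c$,
and $h(cf) = h(cf'ff'^*) = \ka(\nu,\mu)\,h(cf)$. On the other hand,
$h(c\,(a \act b)) = \eps(a)\,h(cb)$, because $h$ is a trace and $c$ is
central. Since $h$ is faithful and the free orbits are dense,
$$
\avg{a \act b} = \eps(a)\,\avg{b} \qquad (a \in \OO,\ b \in \B).
$$

Apply this to a product of two elements of $\B_1$, and take quadratic
terms. For each $v \in V$, we find that the bilinear form
$(w,w') \mapsto \int_H w(tv)\,w'(tv)\,dt$ on $W$ is invariant
under~$\pi$. Write $W = \bigoplus_\alpha W_\alpha$, where the $W_\alpha$
are the distinct subspaces $\CC z_j + \CC z_j^*$. Each $W_\alpha$ is the
null space of a sum of these forms, so it is a submodule. Another such
sum is positive definite on real covectors, and its dual tensor
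$x \in W \ox W$ is invariant. For this tensor, \eqref{eq:YD} reads
$$
x\sw{-1} \ox (a \act x\sw0) = S(a\sw1)\,x\sw{-1}\,a\sw2 \ox x\sw0.
$$
On applying the trace $h_\KK$, we see that the real positive definite
symmetric tensor $g := h_\KK(x\sw{-1})\,x\sw0$ is invariant under both
the action and the coaction.

Choose a real basis of $W$ with $g = \sum_i w_i \ox w_i$, and write the
coaction as $w_i \mapsto \sum_j v_{ij} \ox w_j$. The matrix $[v_{ij}]$ is
orthogonal, with selfadjoint entries. Invariance of $g$ gives
$\pi(a)^t = \pi(Sa)$. Since also $(a \act b)^* = (Sa)^* \act b^*$, the
representation $\pi$ is a $*$-representation. It follows that the
braiding
$$
\Sigma(w \ox w') := (w\sw{-1} \act w') \ox w\sw0, \qquad
\Sigma(w_i \ox w_k) = \sum_{j,l} \pi(v_{ij})_{lk}\,w_l \ox w_j,
$$
is unitary. As the matrices $\pi(v_{ij})$ are hermitian,
\begin{equation}
\Tr\Sigma = \sum_{i,j} \pi(v_{ij})_{ij} = \overline{(g \mid \Sigma g)}.
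\label{eq:trace}
\end{equation}

\vspace{6pt}

To compute $\Sigma$, we now let $X_j$ be the basis dual to the $w_j$,
with $\del_j := \del_{X_j}$, and put
$$
\Ga(a,b) := \sum_j (\del_ja)(\del_jb) \qquad (a,b \in \B).
$$
We have $(\id \ox q)\Dl(\del_jb) = \sum_i \del_ib \ox v_{ij}$, so $\Ga$
takes values in $\B$, by \eqref{eq:quotient}. By \eqref{eq:order},
$\Ga(\B_k,\B_l) \subseteq \B_{k+l-2}$. The identity
$(\del_ja)\,b = (a\sw1 \act b)\,\del_ja\sw2$ turns the Leibniz rule into
\begin{equation}
\Ga(ab,f) = a\,\Ga(b,f) + (a\sw1 \act b)\,\Ga(a\sw2,f).
\label{eq:Gamma}
\end{equation}
Let $a,b \in \B_1$ have classes $\dot a,\dot b$ in $W$, and let
$f \in \B_1$ have class~$w_p$. Modulo $\B_2$, the two terms on the right
of \eqref{eq:Gamma} are $(\id \ox X_p)(\dot a \ox \dot b)$ and
$(\id \ox X_p)\Sigma(\dot a \ox \dot b)$. This has two consequences.

First, let $m\colon W \ox W \to \B_2/\B_3$ be the multiplication. Since
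$\Ga(\B_3,f) \subseteq \B_2$, we get $\Sigma = -1$ on $\ker m$. This is
the consistency condition of Wess and Zumino \cite{WZ}. By
\eqref{eq:skew}, $\ker m$ has dimension $n(n-1)/2$.

Second, put $a_k := x_k - \eps(x_k)$, for a basis \eqref{eq:orth} of a
subcomodule large enough that the $\dot a_k$ span~$W$. Take
$a = b = a_k$ in \eqref{eq:Gamma} and sum over~$k$. By
\eqref{eq:harmonic} the two sums agree, so $\Sigma$ fixes
$g' := \sum_k \dot a_k \ox \dot a_k$. This tensor is symmetric,
nondegenerate and invariant under the coaction. Hence
$g' = (F \ox 1)g = (1 \ox F)g$ for an invertible comodule map~$F$. Since
$\Sigma(F \ox 1) = (1 \ox F)\Sigma$, it follows that $\Sigma g = g$.

By \eqref{eq:trace}, then, $\Tr\Sigma = n$. On the orthogonal complement
of $\ker m$, the unitary operator $\Sigma$ has trace $n(n+1)/2$, which is
the dimension of that complement. So it is the identity there, and
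$$
\Sigma^2 = 1, \qquad m\,\Sigma = m.
$$
Because $W_\beta$ is a submodule,
$\Sigma(W \ox W_\beta) = W_\beta \ox W$. Since $\Sigma^2 = 1$, this gives
$\Sigma(W_\alpha \ox W_\beta) = W_\beta \ox W_\alpha$. If
$\alpha \neq \beta$, then $m$ is injective on $W_\beta \ox W_\alpha$, so
$\Sigma$ is determined there by \eqref{eq:skew}. On
$W_\alpha \ox W_\alpha$, the kernel of $m$ consists of the antisymmetric
tensors, so $\Sigma$ is the flip; and $\ka$ is trivial on the weights
of~$W_\alpha$. In all cases,
\begin{equation}
\Sigma(z_i \ox z_k) = \ka(\mu_i,\mu_k)\,z_k \ox z_i.
\label{eq:braiding}
\end{equation}

The coefficients of $W$ generate $\OO(\KK)$, so \eqref{eq:braiding} says
that $a \act z_k = t_k(a)\,z_k$ for a $*$-character $t_k$ of $\OO(\KK)$.
The compact group of all $*$-characters acts faithfully on $W$ through
the coaction, and $t_k$ acts as the element $\ka(\cdot,\mu_k)$ of~$H$. By
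\eqref{eq:reduced}, these elements generate a dense subgroup of~$H$.
Therefore \textit{$H$ is a subgroup of $\KK$, acting on $W$ in the given
way}. Left translation now gives a second action of $H$ on $A$, which
preserves each~$\B_k$. It need not coincide with the original action.

\vspace{6pt}

We may now twist $\OO$ by $\bar\sg$, as in \eqref{eq:twist}. Elements of
$\B$ have right weight zero. The subspaces $\B_k$ still form an algebra
filtration, whose associated graded algebra is the commutative
polynomial algebra on~$V$. The $\del_j$ are still derivations. Since $g$
is $H$-invariant, the new $\Ga$ differs from the old one only by a phase
on each pair of weight vectors. Let $u$ be a unitary corepresentation on
which $H$ is diagonal, with weights $\la_i$. For $b \in \B$ of weight
$\mu$, the twist multiplies $u_{ij} \act b = \sum_k u_{ik}\,b\,u_{jk}^*$
by
$$
\overline{\sg(\la_i,\mu)\,\sg(\la_i + \mu,-\la_j)}.
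$$
When $i = j$, this factor is $\overline{\ka(\la_i,\mu)}$. Before the
twist we had $u_{ij} \act z_k = \delta_{ij}\,\ka(\la_i,\mu_k)\,z_k$. Thus
the new adjoint action preserves each $\B_k$ and is trivial on~$W$.

We claim that it is trivial on~$\B$. In this paragraph all products are
the new ones. By \eqref{eq:YD} and triviality on $W$, we have
$\del_j(a \act b) = a \act \del_jb$, so that
\begin{equation}
a \act \Ga(b,b') = \Ga(a\sw1 \act b,\ a\sw2 \act b').
\label{eq:isometry}
\end{equation}
Let $b_i \in \B_1$ be selfadjoint lifts of the~$w_i$. By
\eqref{eq:Gamma}, $\Ga(\cdot,b_j)$ induces the derivative
$\del/\del w_j$ on the graded algebra. So does $\Ga(b_j,\cdot)$, as one
sees by taking adjoints. Suppose that the action is trivial on $\B/\B_k$
for some $k \geq 2$. For a given $a$, let $p_i$ be the class of
$a \act b_i - \eps(a)b_i$ in $\B_k/\B_{k+1}$. Reducing
\eqref{eq:isometry} for $b_i$, $b_j$ modulo $\B_k$ gives
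$$
\frac{\del p_i}{\del w_j} + \frac{\del p_j}{\del w_i} = 0.
$$
This is Killing's equation on Euclidean space, whose solutions have
degree at most one. Hence $p_i = 0$. The $b_i$ generate $\B/\B_{k+1}$, so
the action is trivial there too. The claim follows by induction and
\eqref{eq:analytic}.

Equation \eqref{eq:YD} now shows that the coefficients of $\B$ are
central for the new product. They generate $\OO(\GG_{\bar\sg})$, which is
therefore commutative. So $\GG = G_\sg$ for a compact group $G$, and
$\B = \OO(G/K)$ for a closed subgroup $K \supseteq H$. The group $G$ acts
effectively on $G/K$, and $K$ acts faithfully on $W$, so $K$ is a Lie
group. Also $A \simeq C(G/K)_\sg$, since both algebras are completions of
$\B$ on which $h$ is faithful.

To see that $G$ is a Lie group, lift the $z_j$ to weight vectors
$b_j \in \B_1$ for the second action of $H$, compatibly with conjugation.
In $A$ we have $\sum_j b_j^*b_j \geq C_1\rho - C_2\rho^{3/2}$, with
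$C_1,C_2 > 0$. Let $y \in G/K$ be a common zero of the $b_j$, and let
$\psi'_y$ be the corresponding fibre map of $C(G/K)_\sg$. Then
$\psi'_y(b_j) = 0$. If $y$ is close to the base point $o'$, then
$\psi'_y(\rho)$ is small, and the inequality forces it to vanish. In that
case $\psi'_y$ kills $\B_1$, so $y = o'$. Thus $o'$ is an isolated common
zero.

Let $G_1$ be the kernel of the finite-dimensional representation of $G$
generated by the~$b_j$. The orbit $G_1o'$ consists of common zeros, so it
is finite. Then $G_1 \cap K$ has finite index in $G_1$, so $G_1$ and $G$
are Lie groups. The $b_j$ define a map $G/K \to V$ which is a submersion
at $o'$, because they are independent modulo $\B_2 \supseteq \B_1^2$. Its
zero at $o'$ is isolated, so its differential is an isomorphism of
$H$-modules. Finally, the component of $o'$ in $G/K$ defines a nonzero
central projection of $A$. As $M$ is connected, so is $G/K$. This
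completes the proof of our main result.

\begin{thm}
\label{th:rigid}
Let $H$ act smoothly, with a fixed point $o$, on a compact connected
manifold $M$, and let $(H,\sg)$ be reduced as in \eqref{eq:reduced}.
Suppose that $C(M)_\sg$ is a homogeneous space for a faithful smooth
action of a compact quantum group~$\GG$. Then there are compact Lie
groups $G \supseteq K \supseteq H$ and isomorphisms
$$
\GG \simeq G_\sg, \qquad C(M)_\sg \simeq C(G/K)_\sg,
$$
which carry the given coaction to the standard one. The manifold $G/K$ is
connected, $G$ acts effectively on it, and its tangent space at the base
point is isomorphic to $T_oM$ as an $H$-module.
\qed
\end{thm}

\begin{exmp}
The fixed point cannot be dispensed with, even for embedded homogeneous
spaces. Deform $\Sf^3 \subset \CC^2$ along $\T^2$, with
$\theta_{12} = \frac12$. The resulting algebra is generated by normal
elements $z_1$, $z_2$, subject to
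$$
z_1z_2 = -z_2z_1, \qquad z_1z_2^* = -z_2^*z_1, \qquad
z_1^*z_1 + z_2^*z_2 = 1.
$$
These are the relations of $C(SU_{-1}(2))$; compare \cite{Zakrzewski}.
The coproduct is a faithful homogeneous coaction. It is smooth, because
it preserves the spaces of polynomials of degree at most $k$, on which
the relevant norms agree up to powers of~$k$.

Yet $SU_{-1}(2)$ is not a cocycle deformation of any compact group.
Its two-dimensional irreducible corepresentation has Frobenius--Schur
indicator $+1$, and its tensor square has an irreducible summand of
dimension three. Twisting preserves both properties. No representation of
a compact group has both, since indicator $+1$ makes the symmetric square
reducible.
\end{exmp}

\section{The symmetry groups of noncommutative spheres}
\label{sec:spheres}

Let $M = \Sf^{2l} \subset \CC^l \oplus \R$, with $l \geq 2$, and let $o$
be the north pole. For the cocycle \eqref{eq:toral}, $C(M)_\sg$ is the
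Connes--Landi algebra $C(\Sf_\theta^{2l})$. The reduction
\eqref{eq:reduced} replaces $\T^l = \R^l/\Z^l$ by the closure $H$ of the
image of $\theta\Z^l$. Given $\GG$ as in Theorem~\ref{th:rigid}, we must
identify $M' := G/K$.

Comparison of centres gives a homeomorphism $M/H \simeq M'/H$ which
matches the fibres of~$A$. The poles have one-dimensional fibres, so they
correspond to fixed points $o'$ and $o''$ of~$M'$. Through its action on
$M'$, each $t \in H$ gives an automorphism of $A$ which fixes the centre
and is diagonalizable on~$\B$. It is trivial on a fibre exactly when $t$
fixes the corresponding orbit in $M'$ pointwise. By \eqref{eq:clopen},
the stabilizers of $M'$ are therefore constant along the image of each
open meridian of~$M$.

We use the covering homotopy theorem of Palais
\cite[Thm.~II.7.3]{Bredon}. For a compact Lie group acting on a compact
manifold, it asserts that a homotopy of the orbit space which starts at
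the identity and preserves orbit types lifts to an equivariant homotopy
starting at the identity. Apply it to the flow along the meridians
towards~$o$. Any compact subset of $M' \setminus \{o''\}$ is thereby
deformed, within that set, into a small ball about~$o'$. Hence
$M' \setminus \{o''\}$ is contractible, and $M'$ is simply connected with
Euler characteristic two.

By the theorem of Borel \cite{Borel} and H.-C.~Wang \cite{HCWang}, a
simply connected homogeneous space of Euler characteristic two is a
sphere. The compact connected Lie group acting effectively on it is
$SO(2l+1)$, or $G_2$ when $l = 3$, with the standard action. This
identifies the identity component $G_0$ of~$G$. Its isotropy
representation is irreducible, so any $G$-invariant metric is round. Thus
$G$ lies in the normalizer of $G_0$ in $O(2l+1)$, which is
$G_0 \x \{\pm1\}$. The group $H$ acts linearly on
$T_{o'}M' \oplus \R \simeq T_oM \oplus \R$, so $M'$ and $M$ are
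equivariantly isometric. We write $SO_\theta(2l+1)$ and $O_\theta(2l+1)$
for the deformed orthogonal groups.

\begin{thm}
\label{th:spheres}
For every $\theta$ and every $l \geq 2$, the compact quantum groups
having a faithful smooth homogeneous action on $\Sf_\theta^{2l}$ are
$SO_\theta(2l+1)$ and $O_\theta(2l+1)$ and, when $l = 3$, the
deformations $G_\sg$ of those conjugates $G \subset O(7)$ of $G_2$ or
$G_2 \x \{\pm1\}$ which contain~$H$. Up to an automorphism of
$C(\Sf_\theta^{2l})$, the action is the standard one.
\qed
\end{thm}

In particular, every smooth homogeneous action on an even noncommutative
sphere is conjugate to an isometric one. The quantum groups found in
\cite{Varilly} are thus determined by the smooth algebra alone, without
reference to a Dirac operator.

Two points are left open. For a general $M$, Theorem~\ref{th:rigid}
identifies the deformed algebras of $M$ and $G/K$, and hence their orbit
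spaces, but we have proved that the manifolds are diffeomorphic only for
even spheres. Also, smoothness is used throughout Sections
\ref{sec:smooth}--\ref{sec:rigid}. We do not know whether the
$C^*$-algebra $C(\Sf_\theta^4)$, for irrational $\theta$, carries a
faithful homogeneous action of some other quantum group when smoothness
is not required.

\end{document}
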